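# A linear-algebra proof of the classification of spherical CR-symmetric manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dileo and Lotta classified the simply connected spherical CR-symmetric pseudohermitian manifolds of CR dimension $n\ge2$. We give a short proof that uses no curvature tensor and no earlier classification. The developing map encodes such a manifold in one real symmetric operator $T$ on $\mathbb C^n$. Two commutators show that, up to scale, $T$ is zero, a unitary involution, or an antiunitary involution. These three possibilities give the whole list.

## 1. Introduction

Manifolds are smooth and connected. A *pseudohermitian manifold* $(M,HM,J,\eta)$ is a CR manifold of dimension $2n+1$ with a contact form $\eta$ such that $\ker\eta=HM$ and the Levi form $L(X,Y)=-d\eta(X,JY)$ is positive definite. Our convention is $2d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$. The *Webster metric* extends $L$ by making the Reeb field $\xi$ a unit normal to $HM$.

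We call $M$ *spherical* if it is locally CR equivalent to $\mathbb S^{2n+1}$. We call it *CR-symmetric* if each $x\in M$ is fixed by a CR isometry $\sigma_x:M\to M$ whose differential is $-1$ on $H_xM$. A *homothety* is a CR diffeomorphism that matches the contact forms up to a positive constant.

**Theorem 1** (Dileo–Lotta [9]). *Every simply connected spherical CR-symmetric pseudohermitian manifold of CR dimension $n\ge2$ is homothetic to one of*
$$\mathbb S^{2n+1},\quad H^{2n+1},\quad B^n\times\mathbb R,\quad T_1\mathbb H^{n+1},\quad P^n_1,\ \dots,\ P^n_{n-1}.$$

### The spaces in the list

The space $T_1\mathbb H^{n+1}$ is the unit tangent bundle of real hyperbolic space of curvature $-1$. Its contact form is half the Liouville form, and $J$ takes horizontal lifts to vertical lifts.

The others are Sasakian bundles. By a *Sasakian bundle* over a Kähler manifold $N$ we mean a pseudohermitian manifold whose Reeb flow makes it a principal circle or $\mathbb R$-bundle over $N$, such that the projection is a complex linear isometry on each contact hyperplane. The sphere, the Heisenberg group $H^{2n+1}$, $B^n\times\mathbb R$ and $P^n_k$ are the simply connected Sasakian bundles over
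$$\mathbb{CP}^n,\qquad \mathbb C^n,\qquad \mathbb{CH}^n,\qquad \mathbb{CP}^k\times\mathbb{CH}^{n-k},$$
respectively. In the last case the factors have holomorphic curvatures $1$ and $-1$. Rescaling $\eta$ rescales the metric of the base.

As is well known, this description determines the spaces. Indeed, for two simply connected Sasakian bundles $E_1,E_2$ over $N$, the form $\eta_1-\eta_2$ on $E_1\times_NE_2$ is closed. Its kernel is a flat principal connection over each $E_j$, so any leaf is the graph of an isomorphism $E_1\to E_2$.

### Previous work

The proof in [9] has two separate halves.

- The non-Sasakian half reduces to contact metric $(k,\mu)$-spaces by a theorem of Boeckx and Cho [5]. It computes their Chern–Moser tensor from Boeckx's curvature formula [3], and then applies Boeckx's classification [4].
- The Sasakian half uses the work of Jiménez and Kowalski on $\varphi$-symmetric spaces [11], Webster's identification of the Chern–Moser and Bochner tensors [17], and the Matsumoto–Tanno classification [15] for the Bochner-flat base.

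I know of no shorter proof in the literature. There are broader classifications, of homogeneous spherical hypersurfaces by Burns and Shnider [6] and of contact sub-Riemannian symmetric spaces by Bieliavsky, Falbel and Gorodski [2]. A deduction from either would rest on that larger classification. Among later papers, Loiudice and Lotta [14] describe the $(k,\mu)$-spaces as homogeneous spaces. Cho and Kimura [8] realize the spaces of Theorem 1 as real hypersurfaces and classify CR-symmetric contact 3-manifolds.

### What is new

The new contribution is the proof. It replaces all the results used in the two halves above by one elementary statement about matrices, Lemma 3, and it treats the Sasakian and non-Sasakian cases together. It also gives the contact form of every space in the list by the single formula (1).

Three ideas are borrowed. The use of the developing map for homogeneous spherical manifolds goes back to Burns and Shnider [6], and the domains in §2 are familiar from that theory. The homogeneity argument in §4 is due to Kaup and Zaitsev [12, Proposition 3.6]. Gregorovič and Zalabová [10, §4.2] write the odd part of the symmetry algebra as the graph of a linear map, in the non-flat case.

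### Facts assumed

Besides elementary differential geometry and Lie theory, we use three classical facts.

**(F1)** Every CR diffeomorphism between connected open subsets of $\mathbb S^{2n+1}$ is the restriction of a unique element of $PU(n+1,1)$. Hence a simply connected spherical manifold $M$ has a *developing map*, that is, a local CR diffeomorphism $\delta:M\to\mathbb S^{2n+1}$, and $\delta$ is unique up to $PU(n+1,1)$. See [1], [7] and [6, §1].

**(F2)** A closed group of isometries of a Riemannian manifold is a Lie group acting smoothly and properly. In particular, its stabilizers are compact and its orbits are submanifolds [16], [13].

**(F3)** A homogeneous Riemannian manifold is complete. A local isometry from a complete manifold to a connected one is a covering map [13, Chapter IV, §4].

## 2. The models as domains in the sphere

Let $V=\mathbb C^{n+2}$ carry a Hermitian form $\langle\ ,\ \rangle$ of signature $(n+1,1)$, linear in the first variable. The symbol $\perp$ refers to this form. Put
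$$x\cdot y=\operatorname{Re}\langle x,y\rangle,\qquad \omega(x,y)=\operatorname{Im}\langle x,y\rangle=x\cdot iy .$$
The CR sphere is the set $S\subset\mathbb P(V)$ of null lines, and
$$T_{[z]}S=\{x:x\cdot z=0\}/\mathbb Cz,\qquad H_{[z]}S=z^\perp/\mathbb Cz .$$

Call a map $A:V\to V$ *admissible* if it is of one of the following types:

- **(a)** $Az=\langle z,f\rangle f$ for a nonzero null vector $f$;
- **(b)** $A$ is a unitary involution whose $+1$-eigenspace is nonzero and positive definite;
- **(c)** $A$ is an antiunitary involution: it is antilinear, $A^2=1$, and $\langle Ax,Ay\rangle=\langle y,x\rangle$.

For such $A$, define
$$\Omega_A=\{[z]\in S:\langle z,Az\rangle\ne0\},\qquad \eta_A=\frac{\operatorname{Im}\langle z,dz\rangle}{|\langle z,Az\rangle|}.\tag{1}$$
Since $\langle z,z\rangle=0$, the form $\eta_A$ does not depend on the local lift $z$. Its kernel is $HS$, and its Levi form is $L(x,x)=\langle x,x\rangle/|\langle z,Az\rangle|$ for $x\in z^\perp$. So $(\Omega_A,\eta_A)$ is pseudohermitian. Every unitary map commuting with $A$ preserves it.

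**Proposition 2.** *The domain $\Omega_A$ is connected. For $n\ge2$, the universal cover of $(\Omega_A,\eta_A)$ is homothetic to one of the spaces in Theorem 1.*

*Proof.* In each case we normalize the representative $z$.

(a) Choose a null vector $e$ with $\langle e,f\rangle=1$. The points of $\Omega_A$ have unique representatives
$$z=e+w-\left(\tfrac12\langle w,w\rangle+it\right)f,\qquad w\in\{e,f\}^\perp\cong\mathbb C^n,\quad t\in\mathbb R .$$
The projection to $w$ is CR, and $\eta_A=dt+\operatorname{Im}\langle w,dw\rangle$. This is the Heisenberg group.

(b) The eigenspaces of $A$ are $V_+\cong\mathbb C^{k+1}$ and $V_-\cong\mathbb C^{n-k,1}$, where $0\le k\le n$. The points of $\Omega_A$ have representatives
$$z=x+y,\qquad x\in V_+,\quad y\in V_-,\quad\langle x,x\rangle=1,\quad\langle y,y\rangle=-1,$$
unique up to a unit scalar. Making the timelike coordinate of $y$ positive gives a diffeomorphism $\Omega_A\cong\mathbb S^{2k+1}\times B^{n-k}$.

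The circle action $[x+y]\mapsto[e^{-it}x+y]$ preserves
$$2\eta_A=\operatorname{Im}\langle x,dx\rangle+\operatorname{Im}\langle y,dy\rangle,$$
and this form equals $1$ on its generator. So the action is the Reeb flow of $2\eta_A$. Its quotient map is $[x+y]\mapsto([x],[y])\in\mathbb{CP}^k\times\mathbb{CH}^{n-k}$. Moreover,
$$H_{[z]}S\cong(x^\perp\cap V_+)\oplus(y^\perp\cap V_-),$$
and the Levi form of $2\eta_A$ is the restriction of $\operatorname{Re}\langle\ ,\ \rangle$. On the two summands this is the usual definition of the metrics of holomorphic curvature $4$ and $-4$.

Thus $(\Omega_A,8\eta_A)$ is a Sasakian bundle over the product with curvatures $1$ and $-1$. For $k\ge1$ it is simply connected, and we obtain $P^n_k$ if $k<n$ and the sphere if $k=n$. For $k=0$ its universal cover is $B^n\times\mathbb R$.

(c) The fixed space of $A$ is a real form $\mathbb R^{n+1,1}$ of $V$. For $z=x+iy$ with $x,y$ in this real form,
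$$\langle z,z\rangle=x\cdot x+y\cdot y,\qquad\langle z,Az\rangle=x\cdot x-y\cdot y+2i\,x\cdot y .$$
The second expression is a complex quadratic form. So each point of $\Omega_A$ has a representative with $\langle z,Az\rangle=-2$, unique up to sign. Equivalently,
$$x\cdot x=-1,\qquad y\cdot y=1,\qquad x\cdot y=0 .$$
Fix the sign by placing $x$ on a chosen sheet $\mathbb H^{n+1}$ of the hyperboloid. This identifies $\Omega_A$ with $T_1\mathbb H^{n+1}$, and
$$\eta_A=\tfrac12(y\cdot dx-x\cdot dy)=y\cdot dx$$
is the Liouville form. For a real vector $X\perp x,y$, the horizontal lift $(X,0)$ and the vertical lift $(0,X)$ correspond to $X$ and $iX$. So the CR structure is the standard one. Finally, $T_1\mathbb H^{n+1}\cong\mathbb R^{n+1}\times\mathbb S^n$ is connected, and it is simply connected for $n\ge2$. ∎

## 3. The algebraic lemma

Let $V=\Pi\oplus W$, where $\Pi$ is a complex plane of signature $(1,1)$ and $W=\Pi^\perp$. Then $W$ is positive definite. Let $e\in\Pi$ be a nonzero null vector. Call an operator $X$ *odd* if $X\Pi\subset W$ and $XW\subset\Pi$.

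**Lemma 3.** *Let $\mathfrak g\subset\mathfrak u(V)$ be a real Lie subalgebra, and let $\mathfrak m$ be the space of its odd elements. Suppose that*

*(i) $\mathfrak m e=W$;*

*(ii) every $Z\in\mathfrak g$ with $Ze\in\mathbb Ce$ acts on $\Pi$ as a scalar in $i\mathbb R$.*

*Then $\mathfrak m$ commutes with an admissible map $A$ such that $[e]\in\Omega_A$.*

*Proof.* Choose a null vector $f\in\Pi$ with $\langle e,f\rangle=1$. An odd element of $\mathfrak u(V)$ is determined by its restriction to $\Pi$, because it is skew-Hermitian. So, by (i) and (ii), the map $X\mapsto Xe$ is a real linear isomorphism $\mathfrak m\to W$. Write its inverse as $v\mapsto X_v$. Then there is a real linear map $T:W\to W$ such that
$$X_ve=v,\qquad X_vf=Tv,\qquad X_vw=-\langle w,Tv\rangle e-\langle w,v\rangle f\quad(w\in W).\tag{2}$$

**The first commutator.** By (2), the element $Z=[X_u,X_v]$ of $\mathfrak g$ satisfies
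$$\begin{aligned}
Ze&=\big(\langle u,Tv\rangle-\langle v,Tu\rangle\big)e+2i\,\omega(u,v)f,\\
Zf&=2i\,\omega(Tu,Tv)e+\big(\langle Tu,v\rangle-\langle Tv,u\rangle\big)f.
\end{aligned}\tag{3}$$
If $\omega(u,v)=0$, then (ii) applies and gives
$$u\cdot Tv-Tu\cdot v=0,\qquad\omega(Tu,Tv)=0.$$
A real bilinear form on $W$ that vanishes whenever $\omega$ does is a multiple of $\omega$. (Write it as $\omega(Bu,v)$. Then $Bu\in\mathbb Ru$ for all $u$, so $B$ is scalar.) Hence $u\cdot Tv-Tu\cdot v=2\kappa\,\omega(u,v)$ for some $\kappa\in\mathbb R$.

Replace $f$ by the null vector $f-i\kappa e$. This replaces $T$ by $T-i\kappa$, which is symmetric. The argument above holds for every choice of $f$, so we now have
$$u\cdot Tv=Tu\cdot v,\qquad\omega(Tu,Tv)=c\,\omega(u,v)\tag{4}$$
for all $u,v\in W$ and some $c\in\mathbb R$.

**The second commutator.** Let $u,v$ be unit eigenvectors of $T$ with real eigenvalues $a\ne b$. Then $u\cdot v=0$, so $\langle u,v\rangle=i\omega(u,v)$. Put $r=f-be$. By (2),
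$$X_vr=0,\qquad X_ur=(a-b)u,$$
$$X_uX_vu=-(a+b)\langle u,v\rangle u,\qquad X_vX_uu=-(a+b)v .$$
Therefore the element
$$Y=[[X_u,X_v],X_u]=2X_uX_vX_u-X_vX_u^2-X_u^2X_v$$
satisfies
$$Yr=(a^2-b^2)\big(v-2\langle u,v\rangle u\big).$$
But $Y$ is an odd element of $\mathfrak g$, so $Y=X_w$ for some $w\in W$, and $Yr=(T-b)w$. Since $T$ is symmetric and $Tv=bv$, we obtain
$$0=(Yr)\cdot v=(a^2-b^2)\big(1+2\,\omega(u,v)^2\big).$$
Hence $a^2=b^2$. As $T$ is diagonalizable over $\mathbb R$, it follows that $T^2$ is a nonnegative scalar.

**The map $A$.** Replacing $(e,f)$ by $(\lambda e,f/\lambda)$ with $\lambda>0$ replaces $T$ by $T/\lambda^2$. So we may assume that $T=0$ or $T^2=1$.

If $T=0$, take $Az=\langle z,f\rangle f$. Each $X_v$ is skew-Hermitian and kills $f$, so $AX_v=0=X_vA$.

If $T^2=1$, then (4) shows that $T$ is orthogonal and that $c^2=1$. Thus $T$ is unitary if $c=1$ and antiunitary if $c=-1$. Extend it to an involution $A$ of $V$ of the same kind by setting
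$$Ae=f,\qquad Af=e.$$
Then $AX_vA$ is an odd element of $\mathfrak u(V)$ sending $e$ to $T^2v=v$ and $f$ to $Tv$. Hence $AX_vA=X_v$. In the unitary case, the $+1$-eigenspace of $A$ contains $e+f$, and it is positive definite because it is orthogonal to the negative vector $e-f$.

In every case $A$ is admissible and $\langle e,Ae\rangle=1$. ∎

## 4. Proof of the classification

By Proposition 2, Theorem 1 follows from the next statement.

**Theorem 4.** *Let $(M,\eta)$ be a simply connected spherical CR-symmetric pseudohermitian manifold of CR dimension $n\ge1$, with developing map $\delta:M\to S$. There are an admissible map $A$ and a constant $\alpha>0$ such that $\delta$ is a covering of $\Omega_A$ and $\delta^*\eta_A=\alpha\eta$.*

*Proof.* **Step 1: $M$ is homogeneous.** We recall the argument of [12]. Let $G$ be the group of CR isometries of $M$. It is closed in the isometry group, so (F2) applies. Each $g\in G$ multiplies $\eta$ and $L$ by the same function. Since it preserves $L$, it preserves $\eta$ and $\xi$.

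Thus the differential $R_x$ of $\sigma_x$ at $x$ is $-1$ on $H_xM$ and $+1$ on $\xi_x$. Consequently $\sigma_x(y)=\exp_x(R_x\exp_x^{-1}y)$ is smooth in $(x,y)$ near the diagonal. Differentiating $\sigma_x(x)=x$ shows that the map $x\mapsto\sigma_x(y)$ has differential $1-R_y$ at $x=y$. This map takes values in the orbit $Gy$, so $T_y(Gy)\supset H_yM$ for every $y$. A contact distribution has no integral hypersurface, so all orbits are open. Hence $G$ is transitive.

**Step 2: Lemma 3 applies.** By (F1), there is a homomorphism $\rho:G\to PU(V)$ with
$$\delta\circ g=\rho(g)\circ\delta .$$
It is continuous, because $\rho(g)$ is determined continuously by its values on a projective frame chosen in the open set $\delta(M)\subset S$. Hence it is smooth. Let $\mathfrak g\subset\mathfrak u(V)$ be the preimage of $d\rho(\operatorname{Lie}G)$. Fix $o\in M$, write $\delta(o)=[e]$, and let $K\subset U(V)$ be the preimage of $\rho(G_o)$, where $G_o$ is the stabilizer of $o$.

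The group $K$ is compact, so it preserves some positive definite Hermitian form. Relative to that form, $\langle\ ,\ \rangle$ has a unique negative eigenline $\mathbb Cp$, and $K$ preserves this line. It also preserves $\mathbb Ce$. We have $\langle e,p\rangle\ne0$, since $p^\perp$ is positive definite. Invariance of $\langle p,p\rangle$ and $\langle e,p\rangle$ now forces each element of $K$ to multiply $e$ and $p$ by the same unit scalar. So $K$ acts by unit scalars on the plane $\Pi=\mathbb Ce+\mathbb Cp$, which has signature $(1,1)$. Put $W=\Pi^\perp$.

To check (i), note that $W\cong e^\perp/\mathbb Ce=H_{[e]}S$. So the lift $s\in K$ of $\rho(\sigma_o)$ that equals $1$ on $\Pi$ equals $-1$ on $W$. Conjugation by $s$ preserves $\mathfrak g$. Given $v\in W$, transitivity provides $Z\in\mathfrak g$ with $Ze\in v+\mathbb Ce$. Then $\frac12(Z-sZs)$ is an odd element of $\mathfrak g$ sending $e$ to $v$.

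To check (ii), let $Z\in\mathfrak g$ satisfy $Ze\in\mathbb Ce$. Since $\delta$ is a local diffeomorphism, the corresponding vector field on $M$ vanishes at $o$. Thus $\exp(tZ)\in K$ for all real $t$, and $Z$ acts on $\Pi$ as a scalar in $i\mathbb R$.

Let $A$ be the map given by Lemma 3.

**Step 3: $\delta$ covers $\Omega_A$.** Let $G_A$ be the group of those $g\in G$ for which $\rho(g)$ preserves $(\Omega_A,\eta_A)$. Every $Z\in\mathfrak m+[\mathfrak m,\mathfrak m]$ commutes with $A$, so the corresponding one-parameter subgroup of $G$ lies in $G_A$. By (2) and (3), the vectors $Ze$ span
$$T_{[e]}S\cong W\oplus i\mathbb Rf .$$
Hence the orbit $G_Ao$ is open. An open orbit of a group of isometries contains a ball of fixed radius about each of its points, so it is also closed. Thus $G_A$ is transitive on $M$.

Since $[e]\in\Omega_A$, it follows that $\delta(M)\subset\Omega_A$. As $\delta$ is a local CR diffeomorphism, $\delta^*\eta_A=\alpha\eta$ for a positive function $\alpha$. This function is $G_A$-invariant, hence constant. So $\delta$ is a local isometry between the Webster metrics of $\alpha\eta$ and $\eta_A$. The first metric is homogeneous and $\Omega_A$ is connected. By (F3), $\delta:M\to\Omega_A$ is a covering. ∎

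This completes the proof of Theorem 1.

**Remark.** Conversely, each $(\Omega_A,\eta_A)$ is CR-symmetric. For $[z]\in\Omega_A$, the plane $\mathbb Cz+\mathbb CAz$ has signature $(1,1)$, and $A$ preserves both this plane and its orthogonal complement. The unitary map equal to $1$ on the plane and $-1$ on the complement therefore commutes with $A$, and it induces the symmetry at $[z]$. These symmetries lift to the universal cover, so every space in Theorem 1 does occur.
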